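\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Markov convexity of the Heisenberg group]
{A short proof of the sharp Markov convexity of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Li's theorem that the infinite
dimensional Heisenberg group $\HH_\infty$ is Markov $4$-convex, while the
three dimensional group $\HH_1$ is Markov $p$-convex for no $p<4$. The upper
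bound holds because the Kor\'anyi norm satisfies Clarkson's inequality for
$L_4$. For the lower bound, we analyze a variant of Li's embedding of the
Laakso graphs $G_n$ through one explicit formula. Its distortion is
$O(n^{1/4})$, which is optimal and improves Li's bound by a factor of
$\sqrt{\log n}$. We also reprove, without Ramsey theory, that the binary tree
of depth $m$ requires distortion of order $\sqrt{\log m}$ in $\HH_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The Ribe program, which grew out of \cite{ribe,bourgain}, looks for metric
descriptions of the local properties of Banach spaces. Once such a description
is found, it can be tested on spaces with no linear structure. This paper
concerns the metric description of uniform convexity and its behavior in the
Heisenberg group.

A map $f:X\to Y$ of metric spaces has distortion at most $K$ if, for some
$r>0$, the ratio $d_Y(f(a),f(b))/d_X(a,b)$ lies in $[r,Kr]$ for all $a\ne b$.
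We write $c_Y(X)$ for the infimum of the distortions of all such maps. Unless
stated otherwise, a graph stands for its vertex set with the path metric.

Let $\{Z_t\}_{t\in\Z}$ be a Markov chain on a set $\Omega$. Denote by
$\tilde Z_t(\tau)$ a copy of the chain that coincides with it up to time
$\tau$ and moves independently afterwards. Lee, Naor, and Peres \cite{LNP}
call $X$ \emph{Markov $p$-convex with constant $\Pi$} if
\begin{equation}\label{markov}
 \sum_{k=0}^\infty\sum_{t\in\Z}
 \frac{\E\, d\big(f(Z_t),f(\tilde Z_t(t-2^k))\big)^p}{2^{kp}}
 \le \Pi^p\sum_{t\in\Z}\E\, d\big(f(Z_t),f(Z_{t-1})\big)^p
\end{equation}
for all such chains and all $f:\Omega\to X$. Mendel and Naor \cite{MN} showed
that, among Banach spaces, this property characterizes those with an
equivalent norm whose modulus of convexity has power type $p$.

Li \cite{li} proved that the best exponent for the Heisenberg group is $4$. We
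give simpler proofs of this and of the other main results of \cite{li}.
Explicit constants refer to the Kor\'anyi metric, which is recalled below.

\begin{theorem}\label{t:convex}
$\HH_\infty$ is Markov $4$-convex with constant $4$.
\end{theorem}

The exponent is shown to be optimal using the same Laakso graphs $G_n$ as in
\cite{li}. They are defined in Section \ref{s:lower} and satisfy
$\log|G_n|\asymp n$.

\begin{theorem}\label{t:laakso}
For every $n\ge1$ we have $c_{\HH_1}(G_n)\le 800\,n^{1/4}$.
\end{theorem}

\begin{corollary}\label{c:optimal}
If $\HH_1$ is Markov $p$-convex, then $p\ge4$.
\end{corollary}

The bound in \cite{li} is $O(n^{1/4}\sqrt{\log n})$. The order $n^{1/4}$,
which appears to be new, is sharp by Theorem \ref{t:convex} and Lemma
\ref{l:walk} below. It also removes a factor $\sqrt{\log\log R}$ from Li's
estimate for the discrete group.

\begin{corollary}\label{c:discrete}
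Let $B(R)$ be a ball of radius $R\ge2$ in the discrete Heisenberg group. If
$X$ is Markov $p$-convex with constant $\Pi$, then
$c_X(B(R))\ge c(\log R)^{\frac1p-\frac14}$, where $c=c(p,\Pi)>0$.
\end{corollary}

For Banach space targets, the stronger bound of order $(\log R)^{1/p}$ is due
to Lafforgue and Naor \cite{LN}. The last result of \cite{li} concerns the
complete binary tree $B_m$ of depth $m$, for which Markov convexity does not
predict the right distortion.

\begin{theorem}\label{t:tree}
There is an absolute constant $c>0$ such that
$c_{\HH_\infty}(B_m)\ge c\sqrt{\log m}$ for all $m\ge1$.
\end{theorem}

Let us compare the proofs with earlier ones. Li derives Markov $4$-convexity
from a midpoint inequality with an extra vertical term, a lemma comparing
affine midpoints, and a four point inequality, to which he applies an argument
of \cite{MN}. Gartland \cite{gartland} and Baudier and Gartland \cite{BG}
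treat much more general groups. They too pass from a parallelogram inequality,
for a suitably chosen quasi-norm, to the four point inequality. We use no
midpoints, and compare two consecutive increments of the chain directly. The
inequality this calls for is Clarkson's \cite{clarkson}, and it takes three
lines to verify. The telescoping sum that finishes the proof is that of
\cite{MN}.

Our embedding of $G_n$ is Li's double diamond construction with two changes.
The angle is the same at every level, which removes the logarithm, and the
slanted edges are stretched so that all edges advance equally along the axis.
The main simplification is in the analysis, which in \cite{li} involves
developed paths, convex hulls, winding numbers, and several cases. Here the
velocity along a geodesic is a product $\prod_k(1+i\theta r_k)$, of the kind
used by Salem and Zygmund \cite{SZ}. It can be integrated exactly, and all
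estimates come from the resulting formula \eqref{formula}. Describing the
images of geodesics by jets of functions is an idea from \cite{gartland}. That
paper gives another proof of Corollary \ref{c:optimal}, using specially built
graphs and subgaussian estimates. Its maps are not uniformly Lipschitz, and it
does not yield Theorem \ref{t:laakso}.

For trees we keep Li's idea of using the pigeonhole principle on many tips of
a fork. We combine it with a quadratic inequality and a sum over scales in the
manner of Bourgain \cite{bourgain}. This replaces the Ramsey argument, the
metric differentiation, and the lemmas on forks and symplectic subspaces in
\cite{li}. For a related treatment of countably branching trees, see
\cite{BG}.

\subsection{Preliminaries}

Let $\ell_2$ be complex Hilbert space with norm $|\cdot|$, and put
$\langle x,y\rangle=\sum_j\overline{x_j}y_j$ and
$\omega(x,y)=\operatorname{Im}\langle x,y\rangle$. The group $\HH_\infty$ is
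$\ell_2\times\R$ with the product
\[
 (x,s)(y,t)=\big(x+y,\ s+t+\tfrac12\omega(x,y)\big),
\]
and $\HH_1$ is its subgroup $\C\times\R$. We write $\pi(x,s)=x$. The Kor\'anyi
norm and its left-invariant metric are
\[
 N(x,s)=(|x|^4+s^2)^{1/4}=\big||x|^2+is\big|^{1/2},\qquad d(g,h)=N(g^{-1}h).
\]
The triangle inequality \cite{cygan} holds because, for $g=(x,s)$ and
$h=(y,t)$,
\[
 N(gh)^2\le N(g)^2+N(h)^2
 +\big|2\operatorname{Re}\langle x,y\rangle+\tfrac i2\omega(x,y)\big|
 \le (N(g)+N(h))^2 .
\]
The Carnot--Carath\'eodory metric is biLipschitz equivalent to $d$, so our
results hold for it with different constants. For $\lambda\in\C\setminus\{0\}$,
the automorphism $S_\lambda(x,s)=(\lambda x,|\lambda|^2s)$ multiplies
distances by $|\lambda|$.

Given $x,y\in\ell_2$, we abbreviate $A=|x+y|^2$, $B=|x-y|^2$, and
$\omega=\omega(x,y)$. The parallelogram law and the identity
$2\omega=\omega(x-y,x+y)$ give
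\begin{equation}\label{AB}
 A+B=2|x|^2+2|y|^2,\qquad 4\omega^2\le AB .
\end{equation}

To a point $(X+iY,T)\in\HH_1$ we assign the \emph{coordinates} $(X,Y,V)$,
where $V=\frac12XY-T$. A \emph{horizontal segment} is a path
$u\mapsto g\cdot(u\lambda,0)$; it is a geodesic of speed $|\lambda|$. A path
along which $X$ and $Y$ are affine is a horizontal segment exactly when
$T'=\frac12(XY'-YX')$, that is, when
\begin{equation}\label{horizontal}
 V'=YX'.
\end{equation}
For $g,h\in\HH_1$, the $T$-component of $h^{-1}g$ is
$\frac12(X_g-X_h)(Y_g+Y_h)-(V_g-V_h)$. Hence, with $D=d(g,h)$,
\begin{equation}\label{coordinates}
 |X_g-X_h|\le D,\qquad |V_g-V_h|\le D^2+\tfrac12D\big(|Y_g|+|Y_h|\big).
\end{equation}

The discrete Heisenberg group $\HH(\Z)$ is $\Z^3$ with the product
$(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$ and the word metric $d_W$ of the
generators $(\pm1,0,0)$, $(0,\pm1,0)$. Only Corollary \ref{c:discrete} needs
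the standard fact that it is quasi-isometric to $\HH_1$: there are $C\ge1$ and
$q:\HH_1\to\HH(\Z)$ with
\begin{equation}\label{qi}
 C^{-1}d(g,h)-C\le d_W(q(g),q(h))\le Cd(g,h)+C\qquad (g,h\in\HH_1).
\end{equation}

\section{Markov convexity and nonembeddability}

\subsection{Upper bound}

\begin{proposition}\label{p:clarkson}
For all $g,h\in\HH_\infty$,
\[
 N(gh)^4+N(g^{-1}h)^4\le 8\big(N(g)^4+N(h)^4\big).
\]
\end{proposition}

\begin{proof}
Let $g=(x,s)$ and $h=(y,t)$. By \eqref{AB},
\begin{align*}
 N(gh)^4+N(g^{-1}h)^4
 &=A^2+B^2+\big(t+s+\tfrac\omega2\big)^2+\big(t-s-\tfrac\omega2\big)^2\\
 &\le A^2+B^2+\omega^2+4s^2+2t^2\\
 &\le (A+B)^2+4s^2+2t^2\le 8\big(|x|^4+|y|^4+s^2+t^2\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convex}]
Write $\xi_t=f(Z_t)$ and $E_k=16^{-k}\sum_t\E\,d(\xi_{t-2^k},\xi_t)^4$. Let
$D_k$ be the $k$th term of the outer sum in \eqref{markov}, with $p=4$. We may
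assume that $E_0<\infty$. Fix $t$ and $\ell=2^k$, and consider the increments
\[
 g=\xi_{t-2\ell}^{-1}\,\xi_{t-\ell},\qquad
 h=\xi_{t-\ell}^{-1}\,\xi_t,\qquad
 \tilde h=\xi_{t-\ell}^{-1}\,f(\tilde Z_t(t-\ell)).
\]
The pairs $(g,h)$ and $(g,\tilde h)$ have the same law, and
$d(h,\tilde h)^4\le 8d(g,h)^4+8d(g,\tilde h)^4$. Thus
$\E\,d(h,\tilde h)^4\le16\,\E N(g^{-1}h)^4$, and Proposition \ref{p:clarkson}
gives
\[
 \E\,d(h,\tilde h)^4+16\,\E N(gh)^4\le128\big(\E N(g)^4+\E N(h)^4\big).
\]
Summing over $t$ and dividing by $16^k$, we obtain $D_k+256E_{k+1}\le256E_k$.
Therefore $\sum_kD_k\le4^4E_0$.
\end{proof}

\subsection{Lower bound}\label{s:lower}

The graph $G_0$ is one edge, directed from a source to a sink. The graph $G_1$
is an $8$-cycle with a pendant edge attached at each of two antipodal
vertices, called the \emph{fork points}. Its two leaves are the source and the
sink, and its edges are directed towards the sink. The fork points are joined
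by two \emph{branches} of length $4$, which we label by the signs $\pm1$. The
graph $G_n$ is obtained by replacing each of the ten edges of $G_1$ by a copy
of $G_{n-1}$, or equivalently each edge of $G_{n-1}$ by a copy of $G_1$. We
call the ten copies of $G_{n-1}$ the \emph{pieces} of $G_n$. The graph $G_n$
inherits two fork points and two branches from $G_1$, and each branch consists
of four pieces.

We will embed the edges as well as the vertices. Let $\Gamma_n$ be the metric
graph obtained from $G_n$ by making each edge an interval of length $6^{1-n}$.
The \emph{height} $u_a\in[0,6]$ of $a\in\Gamma_n$ is its distance from the
source. Every point lies on a source-sink geodesic. The fork points have
heights $1$ and $5$. A piece meets the rest of the graph only at its two ends,
whose heights are consecutive integers. In particular, leaving a piece never
shortens a path, so each piece is isometric to $\Gamma_{n-1}$ scaled by
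$\frac16$.

Let $\phi$ be the even, $6$-periodic, $C^1$ function given by
\[
 \phi(u)=\begin{cases}
 0,&0\le u\le1,\\
 \frac12(u-1)^2,&1\le u\le2,\\
 1-\frac12(3-u)^2,&2\le u\le3.
 \end{cases}
\]
On the six unit intervals of $[0,6]$, the function $\phi''$ takes the values
$0,1,-1,-1,1,0$. Moreover,
\begin{equation}\label{phi}
 |\phi'(u)|\le1,\qquad 0\le\phi(u)\le\min\{1,u^2/4\}\qquad(u\in\R).
\end{equation}

Fix $\theta>0$. We define maps $f_n:\Gamma_n\to\HH_1$ that send the source to
$(0,0)$, the sink to $(6,0)$, and edges to horizontal segments. Put
$f_0(u)=(u,0)$. On the source-sink geodesic of $\Gamma_1$ through the branch
$\epsilon$, let $f_1$ send the point of height $u$ to the point with
coordinates
\[
 (X,Y,V)=\big(u,\ \epsilon\theta\phi'(u),\ \epsilon\theta\phi(u)\big).
\]
The two definitions agree on the pendant edges. By \eqref{horizontal}, each
edge $e$ goes to a horizontal segment with velocity
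$\lambda_e=1+i\epsilon\theta\phi''\in\{1,1\pm i\theta\}$. On the piece of
$\Gamma_n$ that replaces $e$, identified with $\Gamma_{n-1}$, put
\begin{equation}\label{recursion}
 f_n(a)=f_1(e^-)\cdot S_{\lambda_e/6}\big(f_{n-1}(a)\big),
\end{equation}
where $e^-$ is the initial vertex of $e$. This agrees with $f_1$ at both ends
of $e$, so $f_n$ is well defined and has the stated properties.

From now on we assume that
\begin{equation}\label{theta}
 0<\theta\le\tfrac1{600},\qquad n\theta^2\le1 .
\end{equation}
The next lemma says that $X$ records the height of a point and $V$ records its
branch.

\begin{lemma}\label{l:coordinates}
Let $n\ge1$. The map $f_n$ is $2$-Lipschitz. If $a\in\Gamma_n$ has height $u$
and $\delta=\dist(u,\Z)$, then the coordinates of $f_n(a)$ satisfy
\[
 |X-u|\le3\theta^2\delta .
\]
If moreover $a$ lies on the branch $\epsilon$ and $\rho=\min\{u-1,5-u\}$, then
\[
 |Y|\le5\theta\rho,\qquad \epsilon V\ge\tfrac1{40}\theta\rho^2 .
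\]
\end{lemma}

\begin{proof}
Fix a source-sink geodesic through $a$, and regard the coordinates of its
image as functions of the height. Let $0\le k<n$. Between consecutive
multiples of $6^{1-k}$, the geodesic crosses a copy of $G_{n-k}$ through one
of its branches. Let $\epsilon_k(u)$ be the sign of that branch, and put
\[
 w_k(u)=\epsilon_k(u)\,36^{-k}\phi(6^ku),\qquad
 W=\sum_{k<n}w_k,\qquad
 P_k=\prod_{l<k}(1+i\theta w_l'').
\]
Since $|w_l''|\le1$, we have $|P_k|\le(1+\theta^2)^{n/2}\le2$ for all
$k\le n$. We ignore the finitely many heights of vertices, to which the
estimates extend by continuity. Iterating \eqref{recursion} gives
\[
 (X+iY)'=P_n=1+i\theta\sum_{k<n}P_kw_k'' .
\]
So each edge goes to a horizontal segment of speed at most $2$, and $f_n$ is
$2$-Lipschitz. The function $P_k$ is constant between consecutive multiples of
$6^{1-k}$, and $w_k'$ vanishes at these multiples. Integrating, we therefore
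get
\begin{equation}\label{formula}
 X(u)+iY(u)=u+i\theta\sum_{k<n}P_k(u)\,w_k'(u).
\end{equation}

Let $m\ge1$ be the least integer with $6^{-m}\le\delta$. For $k\ge1$, the
number $6^ku$ is congruent to $\pm6^k\delta$ modulo $6$. Hence
$w_1,\dots,w_{m-1}$ vanish near $u$. For the remaining indices $m+j<n$,
\eqref{phi} gives at the point $u$
\begin{equation}\label{tails}
 |w_m|\le\tfrac14\delta^2,\qquad
 |w_{m+j}|\le36^{-j}\delta^2,\qquad
 |w_{m+j}'|\le6^{-j}\delta\qquad(j\ge0).
\end{equation}
Also $P_0=1$, and
$|P_{m+j}-1|\le\theta\sum_{l<m+j}|P_lw_l''|\le2\theta(j+1)$. Thus replacing
every $P_k$ by $1$ in \eqref{formula} causes an error of at most
$2\theta^2\delta\sum_{j\ge0}(j+1)6^{-j}\le3\theta^2\delta$. It follows that
\begin{equation}\label{linear}
 |X(u)-u|\le3\theta^2\delta,\qquad |Y(u)-\theta W'(u)|\le3\theta^2\delta .
\end{equation}

Now let $a$ lie on the branch $\epsilon=\epsilon_0$, and choose $c\in\{1,5\}$
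with $|u-c|=\rho$. Note that $\rho\le2$ and $\delta\le\min\{\rho,1\}$. As
$|\phi'(u)|\le\rho$, \eqref{formula} and \eqref{tails} give
$|Y|\le2\theta(\rho+\frac65\delta)\le5\theta\rho$. As
$\phi(u)\ge\frac12\min\{\rho,1\}^2$, \eqref{tails} also gives
\begin{equation}\label{W}
 \epsilon W(u)\ge\phi(u)-\big(\tfrac14+\tfrac1{35}\big)\delta^2
 \ge\tfrac15\min\{\rho,1\}^2\ge\tfrac1{20}\rho^2 .
\end{equation}
It remains to compare $V$ with $\theta W$. The functions $Y$, $V$, and $W$
vanish at $c$. By \eqref{horizontal} and integration by parts,
\[
 V(u)=\int_c^u\big(X(u)-X(v)\big)Y'(v)\,dv,\qquad
 \int_c^uY(v)\,dv=\int_c^u(u-v)Y'(v)\,dv .
\]
On the range of integration, $|Y'|\le2$ and $\dist(v,\Z)\le\rho$. So by
\eqref{linear} these two quantities differ by at most $12\theta^2\rho^2$, and
the second differs from $\theta W(u)$ by at most $3\theta^2\rho^2$. With
\eqref{W} and \eqref{theta} we conclude that
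$\epsilon V\ge(\frac1{20}-15\theta)\theta\rho^2\ge\frac1{40}\theta\rho^2$.
\end{proof}

\begin{proposition}\label{p:colip}
For all $a,b\in\Gamma_n$ we have
$d(f_n(a),f_n(b))\ge\frac1{16}\sqrt\theta\,d(a,b)$.
\end{proposition}

\begin{proof}
We use induction on $n$, with $\theta$ fixed. The map $f_0$ is isometric. If
$a$ and $b$ lie in a common piece, the claim follows from the induction
hypothesis and \eqref{recursion}, because $|\lambda_e|\ge1$.

Otherwise, every path from $a$ to $b$ contains a point of integer height, so
$\delta_a+\delta_b\le d(a,b)$ in the notation of Lemma \ref{l:coordinates}.
Put $D=d(f_n(a),f_n(b))$. The lemma and \eqref{coordinates} give
\begin{equation}\label{heights}
 |u_a-u_b|\le D+3\theta^2d(a,b).
\end{equation}
If $a$ and $b$ are not on opposite branches, they lie on one source-sink
geodesic. Then $d(a,b)=|u_a-u_b|$, and \eqref{heights} gives $d(a,b)\le2D$.

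If they are on opposite branches, put $R=\rho_a+\rho_b$. The lemma and
\eqref{coordinates} now give
\[
 \tfrac1{80}\theta R^2\le\tfrac1{40}\theta(\rho_a^2+\rho_b^2)
 \le|V_{f_n(a)}-V_{f_n(b)}|\le D^2+\tfrac52\theta RD .
\]
This forces $D\ge\frac1{15}\sqrt\theta R$, since
$\frac1{225}+\frac16\sqrt\theta<\frac1{80}$. Going through the fork point
nearest to $a$ shows that $d(a,b)\le2\rho_a+|u_a-u_b|$, and the same holds
with $\rho_b$. Averaging these two bounds and using \eqref{heights}, we get
\[
 d(a,b)\le R+|u_a-u_b|\le\frac{15D}{\sqrt\theta}+D+3\theta^2d(a,b).
\]
By \eqref{theta}, this implies $d(a,b)\le16D/\sqrt\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:laakso}]
Take $\theta=1/(600\sqrt n)$. By Lemma \ref{l:coordinates} and Proposition
\ref{p:colip}, the distortion of $f_n$ is at most
$32/\sqrt\theta\le800\,n^{1/4}$.
\end{proof}

The corollaries follow from the standard random walk computation of
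\cite[Proposition 3.1]{MN} and \cite{li}, which we include for completeness.

\begin{lemma}\label{l:walk}
If a metric space $M$ is Markov $p$-convex with constant $\Pi$, then
$c_M(G_n)\ge(n/12)^{1/p}/(4\Pi)$.
\end{lemma}

\begin{proof}
Give the edges of $G_n$ length $1$. Let $Z_t$ wait at the source until time
$0$, then follow uniformly chosen outgoing edges, and stay at the sink from
time $6^n$ on. Then $\sum_t\E\,d(Z_t,Z_{t-1})^p=6^n$.

For $0\le j<n$, choose $k$ with $2\cdot6^j\le2^k<4\cdot6^j$. Different values
of $j$ give different values of $k$. At each time $\tau=(6l+1)6^j$ with
$0\le l<6^{n-j-1}$, the walk is at the first fork point of a copy of
$G_{j+1}$. Suppose that $\tau+6^j<t\le\tau+2\cdot6^j$. Then $t-2^k\le\tau$, so
with probability at least $\frac12$ the walks $Z$ and $\tilde Z(t-2^k)$ enter
different branches at time $\tau$. In that event they are at least $6^j$ apart
at time $t$, because $Z_t$ is at least that far from both ends of its branch.

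For each $j$ there are $6^{n-1}$ such times $t$. Hence, for the identity map
of $G_n$, the left side of \eqref{markov} is at least
$\frac12n6^{n-1}4^{-p}$. If $G_n$ embeds into $M$ with distortion $K$, this
quantity is at most $(\Pi K)^p6^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:optimal}]
Lemma \ref{l:walk} and Theorem \ref{t:laakso} give $n^{1/p}=O(n^{1/4})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:discrete}]
We may assume that $R$ is large. Let $n=\lfloor\log_7R\rfloor$, and dilate the
embedding of Theorem \ref{t:laakso} so that the least distance in its image is
$2C^2$, with $C$ as in \eqref{qi}. The image then has diameter
$O(n^{1/4}6^n)$, and $q$ has distortion $O(1)$ on it. After a translation,
$G_n$ thus embeds into $B(R)$ with distortion $O(n^{1/4})$. Hence
$c_X(G_n)\le O(n^{1/4})\,c_X(B(R))$, and Lemma \ref{l:walk} finishes the
proof.
\end{proof}

\section{Lower bound for the distortion of trees}

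If we ask only for control of the horizontal parts, Proposition
\ref{p:clarkson} has a counterpart with exponent $2$.

\begin{lemma}\label{l:quadratic}
For all $g,h\in\HH_\infty$,
\[
 N(gh)^2+\tfrac14|\pi(g)-\pi(h)|^2\le2N(g)^2+2N(h)^2 .
\]
\end{lemma}

\begin{proof}
Let $g=(x,s)$, $h=(y,t)$, and $\sigma=s+t$. By \eqref{AB} and the triangle
inequality in $\C$, the right side is at least $Q=|A+B+2i\sigma|$. We have
$B\le Q\le A+B+2|\sigma|$. Using \eqref{AB} again,
\begin{align*}
 \big(Q-\tfrac14B\big)^2\ge Q^2-\tfrac12BQ
 &\ge A^2+\tfrac32AB+\tfrac12B^2-B|\sigma|+4\sigma^2\\
 &\ge A^2+\tfrac12\omega^2+2\sigma^2
 \ge A^2+\big(\sigma+\tfrac\omega2\big)^2=N(gh)^4 .\qedhere
\end{align*}
\end{proof}

Fix a map $f:B_m\to\HH_\infty$ of distortion $K$. After a dilation, we may
assume that $d(a,b)\le d(f(a),f(b))\le Kd(a,b)$ for all $a,b$. The center of
the group is only one dimensional, and this forces the descendants of a vertex
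to spread out horizontally.

\begin{lemma}\label{l:spread}
Let $\ell$ be an even integer with $2^{\ell/2}\ge34K^2$, let $v\in B_m$ have
depth at most $m-\ell$, and let $z\in\ell_2$. Of the descendants $a$ of $v$ at
distance $\ell$, at most half satisfy $|\pi(f(a))-z|\le\ell/4$.
\end{lemma}

\begin{proof}
Split these descendants into $2^{\ell/2}$ families of equal size, according to
their ancestor at distance $\ell/2$ from $v$. Let $a_1,\dots,a_J$ satisfy the
inequality and belong to different families. It suffices to show that
$J\le17K^2$.

The mutual distances of the $a_j$ lie in $[\ell,2\ell]$. Write
$f(a_1)^{-1}f(a_j)=(x_j,t_j)$. Then $|x_j|\le\ell/2$, $|x_j-x_k|\le\ell/2$,
and $|t_j|\le4K^2\ell^2$. For $j\ne k$,
\[
 \ell^2\le d(f(a_j),f(a_k))^2
 \le|x_j-x_k|^2+\tfrac12|x_j||x_k|+|t_j-t_k|
 \le\tfrac12\ell^2+|t_j-t_k| .
\]
So the $t_j$ are $\frac12\ell^2$-separated points in an interval of length
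$8K^2\ell^2$, and $J\le16K^2+1\le17K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tree}]
Passing to a subtree and adjusting $c$, we may assume that $m=2^n$ with $n$
large. We may also assume that $K^2\le n$, since otherwise we are done. Let
$Z_0,\dots,Z_m$ be a uniformly random path from the root to a leaf, and put
$\xi_t=f(Z_t)$. For $0\le k\le n$ and $\ell=2^k$, let $E_k$ be the average of
$\ell^{-2}\,\E\,d(\xi_t,\xi_{t+\ell})^2$ over $t=0,\ell,\dots,m-\ell$. Then
$0\le E_k\le K^2$.

Let $n/2\le k<n$. As $n$ is large, $2^{\ell/2}\ge34n\ge34K^2$. For an odd
multiple $t<m$ of $\ell$, put $g=\xi_{t-\ell}^{-1}\xi_t$ and
$h=\xi_t^{-1}\xi_{t+\ell}$. Condition on the path up to time $t$, and apply
Lemma \ref{l:spread} with $v=Z_t$ and $z=2\pi(\xi_t)-\pi(\xi_{t-\ell})$. Since
$\pi(h)-\pi(g)=\pi(\xi_{t+\ell})-z$, we get
$\E|\pi(g)-\pi(h)|^2\ge\ell^2/32$. Taking expectations in Lemma
\ref{l:quadratic} and averaging over $t$ yields
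\[
 4\ell^2E_{k+1}+\tfrac1{128}\ell^2\le4\ell^2E_k .
\]
Thus $E_k-E_{k+1}\ge\frac1{512}$ for $n/2\le k<n$. Summing over these $k$
gives $K^2\ge\frac1{512}\lfloor n/2\rfloor$.
\end{proof}

\end{document}
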